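# Coarsening of the condensing inclusion process on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limit of the positions and masses of the condensates of the symmetric inclusion process on $\mathbb Z^d$, in every dimension and for every finite-range kernel. In $d=1$ the limit is the mass flow of uniform sticky Brownian motions. In $d\ge2$ it is deterministic and solves a closed kinetic system, which in $d=2$ is an explicit Smoluchowski coagulation–fragmentation equation. During coarsening from a homogeneous state, condensate masses are Rayleigh distributed in $d=1$ and exponentially distributed in every $d\ge2$.

## 1. Introduction and results

Let $p$ be a symmetric irreducible probability on $\mathbb Z^d$, supported in $\{0<|r|\le R\}$, with covariance matrix $\Sigma$. Write $\Delta_\Sigma=\sum\Sigma_{ij}\partial_i\partial_j$, and $\sigma^2=\Sigma$ if $d=1$. The symmetric inclusion process (SIP) with parameter $k>0$ has generator
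$$\mathcal Lf(\eta)=\sum_{x,y}p(y-x)\,\eta(x)\Big(1+\frac{\eta(y)}k\Big)\big(f(\eta^{xy})-f(\eta)\big).$$
This is the process of [ACR], sped up by $1/k$. As there, the infinite system is the Markov process on configurations of polynomial growth that satisfies the self-duality relation (5) below. Nothing else about its construction is used.

As $k\to0$, particles gather in single-site condensates, which move, merge and eventually break up. The problem is to describe this evolution. Put
$$m=m(T)=\begin{cases}\sigma\sqrt T,&d=1,\\ T/\log T,&d=2,\\ T,&d\ge3.\end{cases}$$
Unless stated otherwise, limits are taken with
$$T\to\infty,\qquad k\,m(T)\to\theta\in[0,\infty).\tag{1}$$
The case $\theta=0$, in which $k$ may vanish arbitrarily fast, is pure coarsening. The case $\theta>0$ is the crossover to equilibrium. In $d=1$ it is the regime of [ACR].

### Previous results

Cao, Chleboun and Grosskinsky [CCG] described coarsening heuristically. Scaling limits are known on a fixed finite graph [GRV] and on the complete graph [CGG].

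On the infinite lattice, Carinci, Giardinà and Redig [CGR] and Ayala, Carinci and Redig [ACR] treated two particles in $d=1$. They obtained sticky Brownian motion and the limiting variance of the density field.

Recently Kim and Landim [KL] treated the nearest-neighbour process on a one-dimensional torus, with particle number and length of order $N$. Starting from a fixed finite number of condensates, and assuming $kN^3\log N\to0$, they proved convergence to coalescing Brownian motions.

To my knowledge, the law of the limiting field on $\mathbb Z$ was not known, and no scaling limit for coarsening was known on $\mathbb Z^d$ for $d\ge2$.

### Dimension one

Let $H_g=\sum_{i=1}^g1/i$, with $H_0=0$. For $\emptyset\ne J\subset\{1,\dots,n\}$ and $\mathbf x\in\mathbb R^n$, put
$$F_J(\mathbf x)=\max_{i\in J}x_i,\qquad g_J(\mathbf x)=\#\{i\in J:x_i=F_J(\mathbf x)\}.$$
*Uniform sticky Brownian motions* are continuous square-integrable martingales $Y=(Y^1,\dots,Y^n)$ such that, for all $i,j,J$,
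$$\langle Y^i,Y^j\rangle_t=\int_0^t\mathbf 1\{Y^i_s=Y^j_s\}ds,\qquad F_J(Y_t)-\theta\int_0^tH_{g_J(Y_s)-1}\,ds\ \text{ is a martingale}.\tag{2}$$
This is the Howitt–Warren martingale problem with zero drift and characteristic measure $\frac\theta2du$ on $[0,1]$.

We use the following facts from [HW] and [SSS, §2]; see also [LR]. The problem is well posed. Its solutions are the $n$-point motions of a stochastic flow of kernels $K_{s,t}$. The process $\rho_t=\rho_0K_{0,t}$ is Markov, and is a.s. purely atomic at each fixed $t>0$. For $\theta=0$ the motions are coalescing Brownian motions.

Let $\rho^T_t=m^{-1}\sum_x\eta_{tT}(x)\delta_{x/m}$ and $\omega(x)=(1+x^2)^{-1}$. For a measure $\rho$, let $\hat\rho$ be its image under $x\mapsto(x,\rho(\{x\}))$. Thus $\hat\rho^T_t$ records the masses of individual sites.

**Theorem 1.** *Let $d=1$ and assume (1).*

*(a) Let $X$ be the system of $n$ labelled SIP particles, with $X_0/m\to\mathbf x$. Then $(X_{tT}/m)_{t\ge0}$ converges in law, in path space, to the solution of (2) started at $\mathbf x$.*

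*(b) Suppose that $\rho^T_0\Rightarrow\rho_0$ vaguely and that $\langle\rho_0^T,\omega\rangle$ is tight. Then the finite-dimensional distributions of $(\rho^T_t,\hat\rho^T_t)_{t>0}$ converge, in the vague topology, to those of $(\rho_t,\hat\rho_t)_{t>0}$, where the flow is independent of $\rho_0$.*

Part (b) covers every i.i.d. initial state with finite mean. On the length scale $N$ it gives the coalescing limit under the sharp condition $kN\to0$.

### Dimensions two and higher

Assume that the variables $\eta_0(x)$ are independent and that, for each $a\ge1$,
$$\sup_x\big|m^{1-a}\,\mathbb E\,\eta_0(x)^a-M^0_a(x/\sqrt T)\big|\to0.\tag{A}$$
Here $M_a^0$ is smooth with bounded derivatives of all orders, and $M^0_a\le C_0^a\,a!$. A fixed i.i.d. law with mean $\rho$ and all moments finite satisfies (A), with $M_1^0=\rho$ and $M_a^0=0$ for $a\ge2$.

For $d=2$ put $\kappa_{j,l}=4\pi\sqrt{\det\Sigma}$ for all $j,l\geq 1$. For $d\ge3$ let $\kappa_{j,l}>0$ be the capacities defined in (9). Write $\kappa=\kappa_{1,1}$. Let $(M_a)$ be the bounded solution, on each finite time interval, of the triangular system
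$$\partial_tM_a=\frac12\Delta_\Sigma M_a+\frac12\sum_{j=1}^{a-1}\kappa_{j,a-j}\Big[\binom ajM_jM_{a-j}-\frac{\theta a}{j(a-j)}M_a\Big],\qquad M_a(0)=M_a^0.\tag{3}$$

**Theorem 2.** *Let $d\ge2$ and assume (1) and (A).*

*(a) There is a unique measure $\mu_t(x,dz)$ on $[0,\infty)$ with $\int z^{a-1}\mu_t(x,dz)=M_a(t,x)$ for all $a\ge1$. For $t>0$, $\varphi\in C_c(\mathbb R^d)$ and continuous $f$ of polynomial growth,*
$$T^{-d/2}\sum_x\varphi\Big(\frac x{\sqrt T}\Big)\,\eta_{tT}(x)\,f\Big(\frac{\eta_{tT}(x)}m\Big)\longrightarrow\iint\varphi(x)f(z)\,\mu_t(x,dz)\,dx\quad\text{in probability}.$$

*(b) If $d=2$, then $\mu_t(x,\{0\})=0$ for $t>0$. For every polynomial $f$ with $f(0)=0$, the number density of condensates $c_t(x,dz)=\mu_t(x,dz)/z$ satisfies*
$$\begin{aligned}\partial_t\langle c,f\rangle={}&\frac12\Delta_\Sigma\langle c,f\rangle+\frac\kappa2\iint[f(y+z)-f(y)-f(z)]\,c(dy)\,c(dz)\\&+\frac{\kappa\theta}2\int c(dz)\int_0^z[f(y)+f(z-y)-f(z)]\Big(\frac1y+\frac1{z-y}\Big)dy.\end{aligned}$$

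*(c) If $d\ge3$, then $\kappa_{2,2}<\kappa_{1,1}$. Nevertheless, for all $a\ge2$,*
$$\sum_{j=1}^{a-1}\kappa_{j,a-j}=(a-1)\kappa.\tag{4}$$

The coefficients are not constant in $d\ge3$ because two condensates can exchange mass and then escape from each other. By the sum rule (4), this does not affect the shape of the coarsening law.

**Corollary 3.** *Start from a fixed i.i.d. law with mean $\rho>0$ and all moments finite. Let $\zeta$ be the size of the condensate containing a typical particle at time $T$, that is, $P(\zeta=j)=jP(\eta_T(0)=j)/\rho$. Let $k\to0$ and $T\to\infty$.*

1. *If $km\to0$ and $d=1$, then $\zeta/(\rho m)$ converges in law to the density $z^2e^{-z^2/4}/(2\sqrt\pi)$ on $(0,\infty)$.*
2. *If $km\to0$ and $d\ge2$, then $2\zeta/(\kappa\rho m)$ converges in law to the density $ze^{-z}$ on $(0,\infty)$.*
3. *If $km\to\infty$, then in every dimension $k\zeta/\rho$ converges in law to a standard exponential variable, as in equilibrium.*

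The first two limits are the size-biased Rayleigh and exponential laws. Theorems 1 and 2 describe the remaining regime $km\to\theta\in(0,\infty)$. For $d\ge3$, outside case 2, I do not prove that $\mu_t$ has no atom at $0$.

For coalescing random walks, the exponential law is due to Sawyer [Sa] and Bramson–Griffeath [BG]. Smoluchowski equations have been derived for particles with a built-in coagulation rule, for example in [HR]. In the SIP, both coagulation and fragmentation must emerge from single-particle jumps.

### Method

By duality it suffices to study $n$ particles for each fixed $n$. The usual slow–fast limit $k\to0$ [GRV, KS] gives a process in which clusters never split. Splitting appears only at the next order, through a complicated local mechanism. We avoid analysing this mechanism by reversing time over a mesoscopic block, which turns the probability of splitting into a probability of merging. The errors are relative to $k$, so no lower bound on $k$ is needed.

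## 2. Finitely many particles

Constants do not depend on $k\le1$, on $T$, or on the starting configuration of the $n$ particles.

### 2.1 Notation

In the labelled system $X=(X^1,\dots,X^n)$, each particle makes a $p$-distributed *slow jump* at the rings of its own rate-one clock. In addition, particle $i$ makes a *fast jump* onto particle $j$ at rate $p(X^j-X^i)/k$. Let $P_s$ be the transition kernel.

A *cluster* is the set of labels at an occupied site, and $b(\mathbf x)$ is the number of clusters. Sites $x,y$ are *adjacent* if $p(y-x)>0$. A configuration is *stable* if no two occupied sites are adjacent. It is *$\lambda$-separated* if distinct occupied sites are at distance at least $\lambda$.

By detailed balance, $X$ is reversible for
$$\pi(\mathbf x)=\prod_{\text{clusters }A}\pi_{|A|},\qquad\pi_a=\prod_{l=1}^{a-1}(1+l/k)=(a-1)!\,k^{1-a}(1+O(k)).$$
Let $\eta^{[n]}(\mathbf x)$ count the ordered $n$-tuples of distinct particles of $\eta$ at positions $x_1,\dots,x_n$. Self-duality [ACR, §2.2] reads
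$$\mathbb E_\eta\,\eta_s^{[n]}(\mathbf x)=\pi(\mathbf x)\,E_{\mathbf x}\frac{\eta^{[n]}(X_s)}{\pi(X_s)}=\sum_{\mathbf y}\eta^{[n]}(\mathbf y)P_s(\mathbf y,\mathbf x).\tag{5}$$
In particular, the expected number of particles, or pairs, in a given set is a sum of one-particle, or two-particle, probabilities. We call this *consistency*.

Put $h(s)=(1+s)^{-1/2}$, $1/\log(e+s)$ or $1$ according as $d=1$, $d=2$ or $d\ge3$. Then $\int_0^sh\le Cm(s)$ for $s\ge2$. Let $\mathbb B=\{r\in\mathbb Z^d:|r|\le2R\}$.

We use the following standard facts [LL, Sp] about the rate-two $p$-walk, which is the difference of two independent walks. Here $\tau$ is its hitting time of $\mathbb B$.

- **(W1)** Its transition probabilities are at most $Cs^{-d/2}$.
- **(W2)** Started from $|r|\le4R$, it avoids $0$ up to time $s$ with probability at most $Ch(s)$.
- **(W3)** If $d\ge3$, then $P_r(\tau<\infty)\le C|r|^{2-d}$. If $d=2$, then $P_r(\tau\le s)\le C\log(2+s/|r|^2)/\log s$.
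- **(W4)** If $d=2$, its expected range at time $s$ is asymptotic to $4\pi\sqrt{\det\Sigma}\,s/\log s$.

### 2.2 Displacements and interruptions

Let $D_s=\max_i\sup_{u\le s}|X^i_u-X^i_0|$.

**Lemma 4.** *For $s\ge1$ and $\lambda>0$, $P_{\mathbf x}(D_s>\lambda\sqrt s)\le Ce^{-\lambda}$.*

*Proof.* Let $W$ be the rate-one walk and $\mathcal A$ its generator. By symmetry of $p$, fast jumps cancel on functions $\sum_i\varphi(x_i)$, so the generator of $X$ maps such a function to $\sum_i\mathcal A\varphi(x_i)$.

Let $E$ be the set of sites at distance more than $r$ from every $x_i$. Let $\psi(u,y)$ be the probability that $W$, started at $y$, hits $E$ by time $u$. Then $\mathcal A\psi\le\partial_u\psi$, so $\sum_i\psi(s-u,X_u^i)$ is a supermartingale. Hence some particle enters $E$ by time $s$ with probability at most $nP_0(\sup_{u\le s}|W_u|>r)$.

If none does, each particle stays in a union of $n$ balls of radius $r$, so $D_s\le n(2r+R)$. Finally, each exponential moment of $\sup_{u\le s}|W_u|/\sqrt s$ is bounded uniformly in $s\ge1$. ∎

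An *interruption* is a slow jump made from an unstable configuration. Let $I_s$ count the interruptions up to time $s$.

**Lemma 5.** *For all $s\geq 0$,*
$$b(X_s)-b(X_0)\le I_s+\mathbf 1\{X_s\text{ unstable}\}.\tag{6}$$
*The first interruption time has density at most $u(s):=C(k+e^{-cs/k})$. For $s\ge1$ and $0\le j\le n$,*
$$P(I_s\ge j)\le C(ks)^j,\qquad P(I_s\ge j,\ X_s\text{ unstable})\le Ck(ks)^j.\tag{7}$$

*Proof.* A jump that raises $b$ is slow and produces an unstable configuration. A fast jump that restores stability lowers $b$. So $b(X_s)-I_s-\mathbf 1\{X_s\text{ unstable}\}$ never increases, which gives (6).

The fast jumps alone never occupy a new site, and they stop exactly at stable configurations. Their nonzero rates are of order $1/k$, and a stable configuration can always be reached in at most $n^2$ of them. So they last longer than $s$ with probability at most $Ce^{-cs/k}$.

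Conditioning on the last ring of a slow clock gives $nP(X_s\text{ unstable})\le u(s)$, for a suitable $C$. This bounds the density of the first interruption. By the strong Markov property, the $j$-th interruption has density at most $u^{*j}$, and the second probability in (7) is at most
$$u^{*(j+1)}(s)\le(j+1)\,u\big(s/(j+1)\big)\Big(\int_0^su\Big)^j.$$
For $s\ge1$ we have $\int_0^su\le Cks$ and $u(s/(j+1))\le Ck$. ∎

### 2.3 The process without splitting

Define $Z$ with the same slow clocks as $X$, but run the fast jumps to completion instantaneously, at time $0$ and after each slow jump. The law of $Z$ does not depend on $k$. In the natural coupling, $X_s=Z_s$ whenever $I_s=0$ and $X_s$ is stable. Thus
$$P(X_s\ne Z_s)\le Cks\qquad(s\ge1).\tag{8}$$
Letting $k\to0$ shows that $Z$ inherits consistency and the fixed-time displacement bound of Lemma 4.

Suppose that in $Z$ a particle of a cluster $A$ jumps from $x$ to $y$. During the ensuing fast jumps, the mass at $y$ is a martingale started from $1$. There are two cases.

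- If $y$ is adjacent to no other cluster, then all of $A$ ends at $y$ with probability $1/|A|$, and otherwise at $x$. So $A$ moves to $y$ at rate $p(y-x)$.
- Otherwise we call the jump a *collision*. With probability at least $1/n$, site $y$ survives and absorbs all adjacent clusters, so that $b$ decreases. If $b$ does not decrease, the set of occupied sites is unchanged.

Thus $b(Z)$ never increases. We call a decrease a *merger*. Between collisions, clusters move as independent rate-one walks. A collision requires two clusters within distance $2R$, and one occurs no later than the first time two of these walks become adjacent.

**Lemma 6.** *If $Z_0$ has two clusters within distance $4R$, then the probability of no merger by time $s$ is at most $Ch(s)$.*

*Proof.* After a collision without merger, two clusters are still within distance $2R$. If there is no merger by time $s$, then for some $j\geq 1$ the first $j-1$ collisions are not mergers and the next waiting time exceeds $s/(2j^2)$. By (W2), the probability is at most $\sum_j(1-1/n)^{j-1}Ch(s/(2j^2))$. Now use $h(s/(2j^2))\le Cjh(s)$. ∎

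**Lemma 7.** *For every $\mathbf x$, $s\ge2$ and $j\ge1$,*
$$P_{\mathbf x}\big(b(X_s)\ge b(\mathbf x)+j\big)\le C(ks)^j,\qquad P_{\mathbf x}\big(b(X_s)>b(\mathbf x)\big)\le Ck\,m(s)+C(ks)^2.$$

*Proof.* The first bound follows from (6) and (7). For the second, they reduce the problem to the event that $I_s=1$, $X_s$ is stable and $b(X_s)=b(\mathbf x)+1$.

Let $v$ be the time of the interruption, and start a coupled copy $Z'$ of $Z$ from $X_v$. On our event, $X_s=Z'_{s-v}$, and $Z'_0$ is the first stable state of $X$ from time $v$ on. By (6), $b(Z'_0)=b(\mathbf x)+1$, so $Z'$ has no merger by time $s-v$.

Let $\mathbf x'$ be the last stable state before $v$, or $\mathbf x$ if there is none. Then $b(\mathbf x')\le b(\mathbf x)$, and at most two slow jumps lead from $\mathbf x'$ to $Z'_0$. So each occupied site of $Z'_0$ is within $2R$ of an occupied site of $\mathbf x'$. By the pigeonhole principle, two clusters of $Z'_0$ are within $4R$ of each other. Lemmas 5 and 6 bound the probability by $C\int_0^su(v)h(s-v)\,dv\le Ck\,m(s)$. ∎

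Start $Z$ from two non-adjacent clusters of sizes $j,l$ with difference of positions, or *gap*, $r$. Let $\gamma_{j,l}(r,s)$ be the probability that they have merged by time $s$. Sums involving $\gamma$ run over such gaps. For $d\ge3$ define
$$\kappa_{j,l}=\sum_{r\in\mathbb B}e(r)\gamma_{j,l}(r,\infty),\qquad e(r)=2\sum_{y\notin\mathbb B}p(y-r)P_y(\tau=\infty).\tag{9}$$
Note that $e$ is supported in $\{|r|>R\}$. Transience and irreducibility give $\kappa_{j,l}=\kappa_{l,j}>0$.

**Lemma 8.** *As $s\to\infty$,*
$$\sum_{r>0}r\,\gamma_{j,l}(r,s)\sim\sigma^2s\quad(d=1),\qquad\sum_r\gamma_{j,l}(r,s)\sim\kappa_{j,l}\,m(s)\quad(d\ge2).$$

*Proof.* Until it enters $\mathbb B$, at a point $r_\tau$, the gap is a rate-two walk. Therefore
$$E_r\big[\gamma(r_\tau,\sqrt s);\ \tau\le s-\sqrt s\big]\le\gamma(r,s)\le E_r\big[\gamma(r_\tau,\infty);\ \tau\le s\big].$$
For $d\le2$, Lemma 6 gives $\gamma(r_\tau,\sqrt s)\to1$, so we may replace $\gamma(r,s)$ by $P_r(\tau\le s)$.

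If $d=1$, then $\sum_{r>0}rP_r(\tau\le s)$ is asymptotic to half the second moment of the running maximum of the walk. By Donsker's theorem and uniform integrability, this is asymptotic to $\sigma^2s$.

If $d=2$, recurrence lets us replace $\mathbb B$ by $\{0\}$ in the same way. The sum is then the expected range, and (W4) applies.

If $d\ge3$, time reversal gives, for $r'\in\mathbb B$,
$$\sum_{r\notin\mathbb B}P_r(\tau\in dv,\ r_\tau=r')=2\sum_{y\notin\mathbb B}p(y-r')P_y(\tau>v)\,dv.$$
The density on the right tends to $e(r')$ as $v\to\infty$, and the claim follows. ∎

### 2.4 One mesoscopic block

Fix $t>0$ and divide $[0,tT]$ into $N$ blocks of length $S=tT/N$, where
$$N=\lceil T^{9/10}\rceil\ \ (d=1),\qquad N=\lceil\log^3T\rceil\ \ (d=2),\qquad N=\lceil T^{1-1/d}\rceil\ \ (d\ge3).$$
Put $L=\sqrt S\log^2N$ and $\ell=\sqrt S/\log T$. Then $L=o(\sqrt T)$. Since $k\le C/m$, we have $kL^2\to0$ and $kS^2\to0$ for $d=1$. For $d\ge2$,
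$$\frac{m(S)}m\sim\frac ST,\qquad\Big(\frac Sm\Big)^2+\frac1m=o\Big(\frac1N\Big),\qquad kSL^d=o(m(S)).\tag{10}$$

Call a quantity *negligible* if it is $O(N^{-\alpha})$ for every $\alpha$. By Lemma 4, $\delta:=\sup_{\mathbf x}P_{\mathbf x}(D_S>L/3)$ is negligible. Moreover,
$$P_{\mathbf x}(I_S\ge1,\ D_S>L)\le CkS\,\delta.\tag{11}$$
To see this, apply the strong Markov property at the first interruption or at the first time the displacement exceeds $L/2$, whichever comes first.

If $\mathbf x$ is $3L$-separated, particles from different initial clusters do not interact while the displacement is at most $L$. So the law of $X_S$ on $\{D_S\le L\}$ is the product of the corresponding laws for the clusters in isolation. We call this *factorization*.

Now start $X$ from a single cluster $A=B\sqcup B'$, with $|B|=j\geq 1$ and $|B'|=l\geq 1$. Let $E_{B,r}$ be the event that $X_S$ is stable, has clusters $B$ and $B'$, and the position of $B$ minus that of $B'$ is $r$. Write
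$$\beta(j,l)=\int_0^1u^{j-1}(1-u)^{l-1}du=\frac{(j-1)!\,(l-1)!}{(j+l-1)!}.$$

**Lemma 9 (splitting).** *If $d=1$, then*
$$\sum_{0<r\le2L}rP(E_{B,r})\sim k\beta(j,l)\sigma^2S.$$
*If $d\ge2$, then*
$$\sum_{|r|\le2L}P(E_{B,r})\sim k\beta(j,l)\kappa_{j,l}\,m(S),\qquad\sum_{|r|<\ell}P(E_{B,r})=o(k\,m(S)).$$

*Proof.* By reversibility and translation invariance, $P(E_{B,r})$ equals $\pi_j\pi_l/\pi_{j+l}$ times the probability that $X$, started from $B,B'$ with gap $r$, is a single cluster at time $S$. By (8),
$$P(E_{B,r})=k\beta(j,l)\,(1+O(k))\,\big(\gamma_{j,l}(r,S)+O(kS)\big).$$
The terms $O(kS)$ add up to $O(kSL^2)=o(S)$ in the weighted sum for $d=1$. They add up to $o(m(S))$ for $d\ge2$, by (10).

Since $\gamma(r,S)\le Ce^{-|r|/\sqrt S}$, the asymptotics of Lemma 8 are unchanged when the sums are restricted to $|r|\le2L$. Finally, $\sum_{|r|<\ell}\gamma(r,S)\le C\ell^2=o(m(S))$. This is trivial for $d=2$ and follows from (W3) for $d\ge3$. ∎

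## 3. Proof of Theorem 1

**Step 1: distinct clusters are rarely close.** The gap of two SIP particles is reversible for $\nu(r)=1+k^{-1}\mathbf 1\{r=0\}$. Its Dirichlet form $\mathcal E$ dominates that of the free walk, as observed in [ACR]. With norms taken in $\nu\ge1$, irreducibility gives $\|f\|_\infty^2\le C\|f\|_2\,\mathcal E(f)^{1/2}$.

Together with $\|f\|_2^2\le\|f\|_1\|f\|_\infty$, this gives the Nash inequality $\|f\|_2^6\le C\mathcal E(f)\|f\|_1^4$, uniformly in $k$. By Nash's theorem [CKS], from any starting point,
$$P(\text{gap at time }s=r)\le C\nu(r)/\sqrt s.\tag{12}$$
By consistency, for $n$ particles,
$$P_{\mathbf x}(X_s\text{ is not }\lambda\text{-separated})\le C\lambda/\sqrt s.\tag{13}$$
Hence the expected number of $i<N$ for which $X_{iS}$ is not $3L$-separated is at most $CL\sqrt T/S$.

**Step 2: separated configurations.** We claim that, uniformly over $3L$-separated $\mathbf x$,
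$$E_{\mathbf x}[F_J(X_S)-F_J(\mathbf x)]=k\sigma^2S\,H_{g_J(\mathbf x)-1}+o(S/\sqrt T),\tag{14}$$
$$E_{\mathbf x}[(X_S^i-x_i)(X_S^j-x_j)]=\sigma^2S\,\mathbf 1\{x_i=x_j\}+o(S).\tag{15}$$
For (15), replace $X$ by $Z$ at cost $O(kSL^2)=o(S)$, up to negligible terms. Outside an event of negligible probability, the clusters of $Z$ are independent walks.

For (14), let $A$ be the cluster at $F_J(\mathbf x)$, and put $a=|A|$ and $g=|A\cap J|$. By factorization we may treat $A$ in isolation. Its centre of mass is then a martingale, so we need the expectation of
$$\max_{i\in A\cap J}X_S^i-\frac1a\sum_{i\in A}X^i_S.$$
This variable vanishes on a single cluster. Outcomes of diameter more than $2L$ contribute a negligible amount. The other outcomes that are unstable or have at least three clusters contribute $O((k+k^2S^2)L)=o(S/\sqrt T)$.

On $E_{B,r}$ with $r>0$, the variable equals $r(\mathbf 1\{B\cap J\ne\emptyset\}-|B|/a)$. So (14) follows from Lemma 9 and the identity
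$$\sum_{\emptyset\ne B\subsetneq A}\beta(|B|,a-|B|)\Big(\mathbf 1\{B\cap J\ne\emptyset\}-\frac{|B|}a\Big)=\int_0^1\frac{1-(1-u)^g-u}{u(1-u)}\,du=H_{g-1}.$$
For the first equality, regard $B$ as a random set containing each label independently with probability $u$.

**Step 3: arbitrary stable configurations.** Call a stable state *close* if two clusters are within distance $2R$. The drift of $F_J(Z)$ is bounded, and it vanishes outside close states.

From a close state, a merger occurs within unit time with probability at least some $c>0$. Indeed, one cluster can follow a path of bounded length towards the other until it collides. There are at most $n-1$ mergers, so the expected total time in close states is bounded. Hence
$$|E_{\mathbf x}F_J(Z_S)-F_J(\mathbf x)|\le CP_{\mathbf x}(Z\text{ visits a close state by time }S)\le CP_{\mathbf x}\big(b(Z_{2S})<b(\mathbf x)\big).$$
By (8) and Lemma 4, up to a negligible error,
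$$|E_{\mathbf x}F_J(X_S)-F_J(\mathbf x)|\le CkSL+CP_{\mathbf x}\big(b(X_{2S})<b(\mathbf x)\big).\tag{16}$$

**Step 4: summing the errors.** Let $\epsilon_J(\mathbf x)$ be the left side of (14) minus $k\sigma^2SH_{g_J(\mathbf x)-1}$. We claim that
$$E\sum_{i<N}|\epsilon_J(X_{iS})|=o(\sqrt T).\tag{17}$$
There are four contributions.

- Separated states contribute $N\,o(S/\sqrt T)=o(\sqrt T)$.
- Unstable states contribute at most $C\sqrt S(1+Nk)=o(\sqrt T)$, by Lemma 4 and (7).
- The terms $O(kSL)$ from non-separated states contribute at most $CkL^2\sqrt T=o(\sqrt T)$, by Step 1.
- For the last term of (16), note that the total decrease of $b$ along the grid is at most $n$ plus its total increase. By Lemma 7, this term contributes at most $C(1+Nk\sqrt S)=o(\sqrt T)$.

**Step 5: proof of (a).** By Lemma 4 and the Markov property, $X_{\cdot T}/m$ is tight and its limit points are continuous. Realize a convergent subsequence almost surely, with limit $Y$.

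For fixed $s>0$, (13) implies that the indicator of $\{X^i=X^j\}$, at the grid time preceding $sT$, converges in probability to $\mathbf 1\{Y^i_s=Y^j_s\}$. Hence the Riemann sums of these indicators, and of $H_{g_J-1}$, converge to the integrals in (2).

The martingale part of $(F_J(X_{iS})/m)_{i\le N}$ has increments with fourth moment $O(N^{-2})$. It is therefore bounded in $L^4$, by Burkholder's inequality. Since $k\sigma^2S/m=km\cdot S/T$, (17) shows that the second process in (2) is a martingale on $[0,t]$. Taking $J=\{i\}$ shows that each $Y^i$ is a martingale.

The covariations follow from (15). Indeed, non-separated blocks contribute $O(L\sqrt T)=o(T)$, and products of conditional means contribute $O(\sqrt S)\,o(\sqrt T)=o(T)$. Since $t$ is arbitrary and (2) is well posed, (a) follows.

**Step 6: proof of (b).** First take deterministic initial states with $\rho^T_0\to\rho_0$ and $\sup_T\langle\rho_0^T,\omega\rangle<\infty$. Fix $0\le\varphi\in C_c(\mathbb R)$. By (5),
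$$m^{-n}\,\mathbb E\sum_{\mathbf y}\eta^{[n]}_{tT}(\mathbf y)\,\varphi^{\otimes n}(\mathbf y/m)=m^{-n}\sum_{\mathbf x}\eta_0^{[n]}(\mathbf x)\,E_{\mathbf x}\varphi^{\otimes n}(X_{tT}/m).$$
The last expectation converges by (a) whenever $\mathbf x/m$ does, and it is at most $Ce^{-c|\mathbf x|/m}$ by Lemma 4. On a box $I^n$, the rescaled measure $m^{-n}\eta^{[n]}$ differs from $(\rho^T)^{\otimes n}$ by total mass at most $n^2\rho^T(I)^{n-1}/m$. By induction on $n$, all moments of $\langle\rho^T_t,\varphi\rangle$ therefore converge to those of $\langle\rho_t,\varphi\rangle$.

These moments determine the law. Indeed, the one-point motion is Brownian, so Minkowski's inequality gives
$$\|\langle\rho_t,\varphi\rangle\|_{L^n}\le\int\|K_{0,t}\varphi(x)\|_{L^n}\,\rho_0(dx)\le C\int e^{-cx^2/n}\rho_0(dx)\le Cn,$$
with $C$ independent of $n$. Thus $\rho^T_t\Rightarrow\rho_t$.

By (5) with $n=1$, $\mathbb E\langle\rho^T_t,\omega\rangle\le C\langle\rho^T_0,\omega\rangle$. So the hypothesis of (b) is preserved in time. Skorokhod representation along subsequences and the Markov property now give convergence for random initial states and for several times.

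It remains to treat the masses. Put $z_\varepsilon(\rho,x)=\int(1-|x-y|/\varepsilon)^+\rho(dy)$. For Lipschitz $G$ with compact support, the functional $\int G(x,z_\varepsilon(\rho,x))\,\rho(dx)$ is vaguely continuous in $\rho$. It tends to $\langle\hat\rho,G\rangle$ as $\varepsilon\to0$. For $\rho=\rho^T_t$, the difference between the two is at most
$$C\,(\rho_t^T)^{\otimes2}\{(x,y):x\in I,\ 0<|x-y|\le\varepsilon\},$$
where $I$ is a compact interval. By (5), (12), Lemma 4 and Cauchy–Schwarz, its expectation given $\eta_0$ is at most $C\sqrt\varepsilon\,\langle\rho_0^T,\omega\rangle^2$, uniformly in $T$. This proves (b). ∎

## 4. Proof of Theorem 2

Replacing $T$ by $\varepsilon T$ replaces $\theta$ by $\varepsilon\theta$, and $M_a(t,x)$ by $\varepsilon^{1-a}M_a(\varepsilon t,\sqrt\varepsilon x)$. This preserves (A) and (3). We may therefore assume that $w:=km\le1$.

The functions $U_a=M_a/(a-1)!$ are smooth with bounded derivatives on $[0,t]\times\mathbb R^d$. They solve
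$$\partial_tU_a=\frac12\Delta_\Sigma U_a+\sum_{j=1}^{a-1}q_{a,j}\,(U_jU_{a-j}-\theta U_a),\qquad q_{a,j}=\frac{a\,\kappa_{j,a-j}}{2j(a-j)}.\tag{18}$$
In $d=2$, the $q_{a,j}/\kappa$ are the splitting rates of the critical beta-splitting tree [AP].

Let $x_A$ denote the position of the cluster $A$. For $0\le i\le N$, define
$$v_i(\mathbf x)=\frac{\mathbb E\,\eta^{[n]}_{iS}(\mathbf x)}{\pi(\mathbf x)\,w^{n-b(\mathbf x)}},\qquad V_i(\mathbf x)=\prod_AU_{|A|}\Big(\frac{iS}T,\frac{x_A}{\sqrt T}\Big),\qquad e_i=v_i-V_i.$$
The denominator of $v_i$ is $(1+O(k))\prod_A(|A|-1)!\,m^{|A|-1}$. So (A) gives $\sup|e_0|\to0$. Write $\|\cdot\|_*$ for the supremum norm over $\ell$-separated configurations.

**Proposition 10.** *The functions $v_i$ are uniformly bounded, and $\max_{i\le N}\|e_i\|_*\to0$.*

*Proof.* By (5), $v_{i+1}=Qv_i$, where
$$Q(\mathbf x,\mathbf y)=P_S(\mathbf x,\mathbf y)\,w^{b(\mathbf x)-b(\mathbf y)}.$$
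Where $b$ does not increase, $Q\le P_S$. Lemma 7, (7) and (10) give the following, uniformly in $\mathbf x$.

- **(Q1)** The outcomes in which $b$ increases have $Q$-mass at most $C/N$.
- **(Q2)** Among these, the outcomes that are unstable, or in which $b$ increases by at least two, have $Q$-mass $o(1/N)$.

By (Q1), $Q1\le1+C/N$. So $v_i$ and $e_i$ are uniformly bounded.

Let $\Pi$ be the Markov kernel that moves the clusters by independent rate-one walks for time $S$. Put
$$\chi(\mathbf x)=(\log N)^{-6}\,\mathbf 1\{\mathbf x\text{ not }3L\text{-separated}\}+\mathbf 1\{\mathbf x\text{ not }\ell\text{-separated}\}.$$
We show that, uniformly in $\mathbf x$ and $i<N$,
$$|e_{i+1}(\mathbf x)|\le\Pi|e_i|(\mathbf x)+\frac CN\|e_i\|_*+C\chi(\mathbf x)+o(1/N).\tag{19}$$
This is trivial if $\mathbf x$ is not $\ell$-separated. Otherwise we use $e_{i+1}=Qe_i+(QV_i-V_{i+1})$ and distinguish two cases.

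*Case 1: $\mathbf x$ is $\ell$-separated but not $3L$-separated.* By (8), the total variation distance between $P_S(\mathbf x,\cdot)$ and $\Pi(\mathbf x,\cdot)$ is at most $CkS$ plus the probability that two of the walks come within $2R$ by time $S$. By (W3), this probability is $O(\log\log T/\log T)$ for $d=2$, and $O(1/\ell)$ for $d\ge3$.

Together with (Q1), this shows that $Q(\mathbf x,\cdot)$ and $\Pi(\mathbf x,\cdot)$ differ by $O((\log N)^{-6})$ in total variation. By smoothness of $U$, the same bound holds for $|\Pi V_i-V_{i+1}|(\mathbf x)$. This gives (19).

*Case 2: $\mathbf x$ is $3L$-separated.* Paths with $D_S>L$ contribute $o(1/N)$ to $Q$. If $b$ does not increase, this follows from Lemma 4. Otherwise use (Q2) and (11), noting that a stable outcome with larger $b$ forces $I_S\ge1$.

On $\{D_S\le L\}$ we use factorization. By (Q2), only two kinds of outcome matter.

(i) *One cluster $A$ splits into non-adjacent clusters $B,B'$, and the others remain single.* Let $|A|=a$ and $|B|=j$. Each other cluster remains single with probability $1-o(1)$. By Lemma 9, (10) and (11), this outcome has $Q$-mass
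$$\beta(j,a-j)\,\kappa_{j,a-j}\,\frac ST+o(1/N).$$
All but $o(1/N)$ of this mass lies on $\ell$-separated configurations. Summing over unordered pairs $\{B,B'\}$ produces the coefficients
$$\tfrac12\tbinom aj\beta(j,a-j)\,\kappa_{j,a-j}=q_{a,j}.$$

(ii) *Every cluster remains single.* Call this part $Q_0(\mathbf x,\cdot)$. The probability that an isolated cluster of size $a$ is found intact at $y$ is at most $1/a$ times the expected number of particles at $y$. By consistency, this is the one-particle transition probability. Hence $Q_0\le\Pi$.

Since $P_S=wQ$ on the outcomes (i), and $P_S\le Q$ whenever $b$ increases, the positive measure $\Pi-Q_0$ has mass
$$\theta\,\frac ST\sum_A\sum_jq_{|A|,j}+o(1/N).$$
All but a negligible part of this mass is on displacements at most $L$.

Displacements of size $L=o(\sqrt T)$ change each factor $U$ by $o(1)$. Therefore
$$QV_i(\mathbf x)=\Pi V_i(\mathbf x)+\frac ST\sum_A\sum_jq_{|A|,j}\big(U_jU_{|A|-j}-\theta U_{|A|}\big)\prod_{A'\ne A}U_{|A'|}+o(1/N),$$
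where each factor is evaluated at time $iS/T$ and at the rescaled position of its cluster. Taylor expansion of $\Pi V_i$ and (18) give $QV_i-V_{i+1}=o(1/N)$ at $\mathbf x$. The same decomposition gives
$$|Qe_i|\le\Pi|e_i|+\frac CN\|e_i\|_*+o(1/N).$$
This proves (19).

For $j\ge1$, (W1) and $d\ge2$ give
$$\Pi^j\chi\le\frac{C}{jS}\big((\log N)^{-6}L^2+\ell^2\big)\le\frac C{j\log^2N}.$$
Hence $\sum_{0\le j<N}\Pi^j\chi(\mathbf x)\le C/\log N$ for $\ell$-separated $\mathbf x$. Iterating (19) yields
$$\|e_i\|_*\le o(1)+\frac CN\sum_{j<i}\|e_j\|_*,$$
and Gronwall's lemma finishes the proof. ∎

**Proof of (c).** Start from a single cluster of size $a$. By consistency, the expected number of pairs on different sites at time $S$ is $\binom a2$ times the same quantity for $a=2$. Divide by $wS/T$ and use Case 2 above. We obtain
$$\sum_jq_{a,j}\,j(a-j)=\binom a2\kappa,$$
which is (4). For $d=2$, (4) holds trivially.

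Now start $Z$ from two clusters of size $2$ with gap $r$, where $e(r)>0$. Count the pairs sharing a site at time $s$, first directly and then by consistency:
$$2+4\gamma_{2,2}(r,s)+P(\text{the cluster sizes at time }s\text{ are }1\text{ and }3)=2+4\gamma_{1,1}(r,s).$$
The probability on the left stays bounded away from $0$ as $s\to\infty$. Indeed, one cluster can approach the other, pass it one particle in a collision, retrace its path, and escape for ever. By (9), $\kappa_{2,2}<\kappa_{1,1}$.

**Proof of (a).** Proposition 10 for a single cluster gives, uniformly in $x$,
$$m^{1-a}\,\mathbb E\,\eta_{tT}(x)^a=M_a(t,x/\sqrt T)+o(1).\tag{20}$$
Here the lower factorial moments contribute $O(1/m)$. Thus $(M_a(t,x))_a$ is a limit of moment sequences, and $\mu_t(x,\cdot)$ exists.

By (4), for any $\rho,s_0\ge0$, the spatially constant functions
$$\bar M_a(t)=\rho\,a!\,(s_0+\kappa\rho t/2)^{a-1}\tag{21}$$
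solve (3) with $\theta=0$. Take $\rho=s_0=C_0$. The maximum principle and induction on $a$ give $M_a\le\bar M_a$. So $\mu_t(x,\cdot)$ has an exponential moment, uniformly in $x$, and is determined by its moments.

Let
$$\Xi=T^{-d/2}m^{1-a}\sum_x\varphi(x/\sqrt T)\,\eta_{tT}(x)^a.$$
By (20), $\mathbb E\Xi\to\int\varphi M_a$. In $\mathbb E\Xi^2$, apply Proposition 10 to configurations with one or two clusters.

- The terms with $|x-y|\ge\ell$ give $(\int\varphi M_a)^2+o(1)$.
- The terms with $0<|x-y|<\ell$ give $O((\ell/\sqrt T)^d)=o(1)$.
- The terms with $x=y$ give $O(mT^{-d/2})=o(1)$.

So $\Xi\to\int\varphi M_a$ in $L^2$ for every $a$. For $\varphi\ge0$, the method of moments along almost surely convergent subsequences gives (a). General $\varphi$ follows by linearity.

**Proof of (b).** For $f(z)=z^a$, the stated equation is exactly (3), provided that $\mu_t(x,\{0\})=0$. To prove the latter, put
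$$g_\lambda(z)=\frac{1-e^{-\lambda z}}z,\qquad g_\lambda(0)=\lambda,\qquad\psi=\int g_\lambda\,d\mu_t.$$
Multiply the Duhamel form of (3) by $-(-\lambda)^a/a!$ and sum over $a$. For small $|\lambda|$ this gives, in the mild sense,
$$\partial_t\psi=\frac12\Delta_\Sigma\psi-\frac\kappa2\psi^2+\frac{\kappa\theta}2\int\mu_t(dz)\int_0^zg_\lambda(y)\,g_\lambda(z-y)\,dy.$$
By the exponential moment bound, all terms of the Duhamel form are analytic in $\lambda$ near $[0,\infty)$. So the equation holds for all $\lambda>0$.

The inner integral is at most $\int_0^\infty g_\lambda^2\le2\lambda$. The total mass of $\mu_t$ is at most $C_0$, and $0\le\psi\le C_0\lambda$. The comparison principle gives
$$\psi\le\frac2{\kappa t}+\sqrt{2\theta C_0\lambda}.$$
Hence $\mu_t(x,\{0\})\le\psi/\lambda\to0$ as $\lambda\to\infty$. ∎

## 5. Proof of Corollary 3

**Case 1.** By the law of large numbers, Theorem 1 applies with $\rho_0=\rho\,dx$. The nonnegative variables $\langle\rho^T_1,\varphi\rangle$ converge in law and their means converge to the mean of the limit, so they are uniformly integrable. By translation invariance, the law of $\zeta/m$ therefore converges to the size-biased law of the atoms of $\rho_1$.

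For $\theta=0$, these atoms are $\rho$ times the lengths of the intervals that have coalesced by time $1$. The intensity $c$ of these lengths satisfies
$$\int(y-z)^+c(dy)=P(\text{two Brownian motions at distance }z\text{ meet by time }1)=\operatorname{erfc}(z/2).$$
Differentiating twice gives $z\,c(dz)=z^2e^{-z^2/4}\,dz/(2\sqrt\pi)$.

**Case 2.** By (20), and (21) with $s_0=0$, we have $E(\zeta/m)^{a-1}\to a!\,(\kappa\rho/2)^{a-1}$. These are the moments of the stated law.

**Case 3.** Let $G(s)$ be the probability that two particles started together are together at time $s$. We first show that $G(T)\to0$. For $d=1$ this follows from (12).

For $d\ge2$, choose $T'\to\infty$ with $k\,m(T')=1$, so that $T/T'\to\infty$. For Poisson(1) initial data, (5) gives
$$\mathbb E[\eta_s(0)(\eta_s(0)-1)]/\pi_2=1-G(s)+O(k).$$
With $\theta=1$, the solution of (3) has $M_2(t)=1-e^{-\kappa t}$. So (20) yields $G(tT')\to e^{-\kappa t}$ for every $t$. Since $G$ is a return probability of a reversible chain, it is nonincreasing. Thus $G(T)\to0$.

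By consistency, $a$ particles started together occupy distinct sites at time $T$ with probability at least $1-\binom a2G(T)\to1$. The function $\mathbb E\,\eta_0^{[a]}/\pi$ is bounded, and it equals $\rho^a$ on such configurations. By (5), $k^{a-1}\mathbb E\,\eta_T(0)^a\to(a-1)!\,\rho^a$. That is, $E(k\zeta/\rho)^{a-1}\to(a-1)!$ for every $a\ge1$. ∎
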